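# Tight Approximability of Single-Source Electrical Distribution Network Reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A distribution network with one substation is operated as a spanning tree, and the operator looks for the tree with the least resistive loss. For this problem, 1-DNR, a shortest-path tree is an $n$-approximation, while the best known lower bound is APX-hardness. We close this gap. For every $\varepsilon>0$, approximating 1-DNR within $n^{1-\varepsilon}$ is NP-hard, even on square grids with the source in a corner. The same threshold holds for minimizing line overload and voltage drop.

We also determine the approximability under two natural restrictions. If all consumers have the same demand, we give an $O(n^{2/3}\log n)$-approximation for arbitrary graphs and resistances, and we show that the exponent $2/3$ is optimal unless $\mathrm P=\mathrm{NP}$. For treewidth $w$ and polynomially bounded data, we give a $(1+\varepsilon)$-approximation in time $(w/\varepsilon)^{O(w)}n^{O(1)}$. Under the Exponential Time Hypothesis (ETH), time $2^{o(w)}n^{O(1)}$ does not suffice even for an $n^{1-\varepsilon}$-approximation.

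## 1 Introduction

A power line with resistance $r$ and current $f$ dissipates $rf^2$ as heat. Distribution networks have spare lines, and operators open switches until the remaining lines form a spanning tree. The choice of tree fixes every current and hence the total loss. In the classical setting, one substation supplies the whole network.

> **Single-Source Distribution Network Reconfiguration (1-DNR)**
>
> **Input:** A connected graph $G=(V,E)$ on $n$ vertices, a source $s\in V$, demands $d\colon V\setminus\{s\}\to\mathbb Q_{\ge0}$, and resistances $r\colon E\to\mathbb Q_{\ge0}$.
>
> **Solution:** A spanning tree $T$ of $G$.
>
> **Objective:** Minimize $L(T)=\sum_{e\in T}r(e)f_T(e)^2$, where the *load* $f_T(e)$ is the total demand that $e$ separates from $s$ in $T$.

The problem goes back to Merlin and Back [17]. Gupta, Khodabakhsh, Mortagy and Nikolova [7] showed that a shortest-path tree is an $n$-approximation. Wallisch, Benigni, Hartmann and Kellerhals [20] recently proved $n^{1-\varepsilon}$-hardness when there are many sources and $\Omega(\log^2 n)$-hardness for two sources. For one source they proved APX-hardness. This left every ratio between a constant and $n$ possible for the classical problem.

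### 1.1 Our contributions

| Setting | Algorithm | Lower bound |
|---|---|---|
| Arbitrary demands | $n$ [7] | $n^{1-\varepsilon}$, even on square grids (Theorem 1) |
| Demands in $\{0,1\}$ | $O(n^{2/3}\log n)$ (Theorem 9) | $n^{2/3-\varepsilon}$, even on square grids (Theorem 12) |
| Treewidth $w$, polynomial data | $1+\varepsilon$ in time $(w/\varepsilon)^{O(w)}n^{O(1)}$ (Theorem 13) | No $n^{1-\varepsilon}$ in time $2^{o(w)}n^{O(1)}$ under ETH (Theorem 15) |

Our main result is that the shortest-path tree is essentially the best polynomial-time algorithm for 1-DNR, even on grids (Section 3). Under ETH, it is optimal up to a polylogarithmic factor. So the hardness of reconfiguration does not depend on having several sources.

The reduction builds a long trunk line through many copies of a planar cell that encodes a formula. If the formula is unsatisfiable, the trunk cuts off a consumer in every cell and must supply it. The local demands grow at just the rate that keeps the load on the trunk far too large for the local lines. The load therefore keeps accumulating until it reaches the source.

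This construction needs demands of different sizes. Section 4 shows that this is unavoidable, by giving a sublinear approximation for comparable demands and a matching lower bound. Section 5 treats treewidth. Treewidth, line limits and voltage limits are all proposed for further study in [20].

### 1.2 Related work

**Network reconfiguration.** Khodabakhsh et al. [12] proved that 1-DNR is strongly NP-hard. Ito et al. [10] proved weak NP-hardness on grids of height three and strong NP-hardness on general grids. For uniform resistances, $O(\sqrt n)$-approximations are known on grids with the source in a corner [7] and on general graphs [20]. The lower bounds of [20] use only resistances $0$ and $1$, whereas Theorem 1 uses polynomially bounded ones. Corollary 7 gives a weaker, but still polynomial, lower bound for unit resistances and unit demands.

**Confluent flows.** A solution to 1-DNR is a confluent flow, meaning that every vertex forwards its flow along one edge. We use the rounding theorem of Chen et al. [4] as a black box.

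The closest precedent for our reduction is by Shepherd and Vetta [18], who build on Guruswami et al. [8]. They fill a half-grid with copies of a disjoint-paths instance, so that a negative answer forces flows to merge. This gives hardness with exponent $1/2-\varepsilon$ for a restricted, "strong" form of congestion minimization. We share the idea of forced merging. The planar cell, the linear arrangement and the growing demands are our additions. The path problem behind the cell resembles Induced Directed Path, which is NP-complete on planar graphs [6].

The relaxation in Section 4 is related to the multilayer relaxation of Shepherd, Vetta and Wilfong [19] and to the gather-then-connect method of Karger and Minkoff [11]. Section 5 rounds table entries along a balanced tree decomposition, as in Lampis [14]. Dressler and Strehler [5] gave an approximation scheme for the different problem of maximum confluent flow on graphs of bounded treewidth.

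### 1.3 An engineer's perspective

We use the linearized model of [7, 20], in which every line is switchable and reactive power is ignored. Our lower bounds are worst-case statements about networks whose lines differ widely in resistance. They show that planarity and bounded degree do not support a useful guarantee. Small treewidth does, and so, to a lesser extent, do similar consumer sizes.

## 2 Preliminaries

We orient all trees and flows toward $s$. We write $\operatorname{dist}(v)$ for the distance from $v$ to $s$ with respect to $r$, and $D$ for the total demand. A tree containing $s$ and all vertices of positive demand extends to a spanning tree by edges of load zero. We use ETH in the form that 3-SAT with $m$ clauses has no $2^{o(m)}$-time algorithm [9].

An instance of **Planar Monotone Rectilinear 3-SAT** is a CNF formula with a crossing-free drawing. Each clause has at most three literals, either all positive or all negative. The variables are disjoint intervals on the horizontal axis. Positive clauses are horizontal segments above the axis, and negative clauses are horizontal segments below it. Vertical *legs* join each clause to its variables. Let $M$ be the number of variables plus clauses. The reductions in [15, 13, 1] compose to give the following.

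**Fact.** A 3-CNF formula with $m$ clauses can be transformed in polynomial time into an equisatisfiable instance of Planar Monotone Rectilinear 3-SAT with $M=O(m^2)$.

By doubling legs, we may assume that every clause has exactly three. We may also assume that all legs and interval ends have distinct abscissas, and that all coordinates are multiples of $10$ of absolute value $O(M)$.

## 3 Networks with Arbitrary Demands

We prove the following.

**Theorem 1.** *For every $\varepsilon>0$, it is NP-hard to approximate 1-DNR within a factor of $n^{1-\varepsilon}$. This holds even if $G$ is a square grid, $s$ is a corner, and all demands and resistances are integers of size at most $n^3$. Under ETH, there is a constant $c$ such that these instances admit no polynomial-time $(n/\log^c n)$-approximation.*

### 3.1 Hardness of Routing Past All Consumers

We first encode a formula as a path problem in the plane.

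**Construction 1 (Layout).** Let $\varphi$ be an instance of Planar Monotone Rectilinear 3-SAT. We draw a graph $H$, called the *track*, and a family of *conflict paths*.

Replace each variable interval $I$ by the boundary of the rectangle $I\times[-3,3]$. Join consecutive rectangles along the axis. Add a segment along the axis at each end of this row, and call the two free ends $x$ and $y$.

Consider a positive clause at height $h$ with legs at abscissas $\alpha<\beta<\gamma$. Remove $(\beta-3,\beta+3)\times\{3\}$ from the rectangle of its middle variable. In its place, insert the boundaries of the squares $[\beta-3,\beta-1]\times[2,4]$ and $[\beta+1,\beta+3]\times[2,4]$, joined by $[\beta-1,\beta+1]\times\{3\}$. Add three conflict paths:

- from $p=(\alpha,3)$ via $(\alpha,h)$ and $(\beta-2,h)$ to $a=(\beta-2,4)$;
- from $p'=(\gamma,3)$ via $(\gamma,h)$ and $(\beta+2,h)$ to $a'=(\beta+2,4)$;
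- from $b=(\beta-2,2)$ via $(\beta-2,1)$ and $(\beta+2,1)$ to $b'=(\beta+2,2)$.

Negative clauses are treated by reflection in the axis. ◇

```
    .................       .................
    :               :       :               :
    :            +--a--+ +--a'-+            :
 ---p---       --+     +-+     +--       ---p'--
                 +--b--+ +--b'-+
                    :.......:
```
*Figure 1: A positive clause on the upper sides of its three variables. The conflict paths are dotted.*

Since the original coordinates are multiples of $10$, the conflict paths are pairwise disjoint, and each meets $H$ only in its two ends. A *route* is an $(x,y)$-path in $H$. It is *conflict-free* if it contains at most one end of every conflict path.

**Lemma 2.** *A conflict-free route exists if and only if $\varphi$ is satisfiable.*

*Proof.* A route passes each rectangle along its upper or its lower side. It passes each square on that side along the top or the bottom. We interpret the lower side of a rectangle as *true*. By symmetry, it suffices to consider a positive clause.

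Suppose its three variables are false. Then the route contains $p$ and $p'$ and passes both squares. It must contain $a$, or $a'$, or both $b$ and $b'$. Each case gives a conflict.

Suppose instead that the clause is satisfied. If the middle variable is true, the route avoids $a,a',b,b'$. Otherwise, if the left variable is true, the route avoids $p$, and we let it use $a$ and $b'$. In the remaining case it avoids $p'$, and we let it use $b$ and $a'$. No conflict arises, and the choices for different clauses are independent. ∎

We regard the drawing as part of a connected plane graph $\Gamma$ in one of two ways.

- In the **compact version**, $\Gamma$ is the drawing itself, with vertices at its ends, corners and junctions. It has size $O(M)$.
- In the **grid version**, $\Gamma$ is a square unit grid of side $O(M)$ that contains the drawing. We extend the two end segments so that $x$ and $y$ are the midpoints of the left and right sides. The rest of the drawing lies in the interior.

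**Construction 2 (Cell).** Subdivide every edge of $\Gamma$ by a midpoint. Keep the two halves of the edge if it belongs to $H$ or to a conflict path, and delete them otherwise.

Put a *hub* in every face of $\Gamma$. Join it to the midpoints of those edges of the face that lie on no conflict path. Let $o$ be the hub of the outer face, and delete isolated vertices.

The resulting planar graph is the *cell* $Z$. The halves of edges of $H$ are *trunk* edges, and all other edges are *thin*. On each conflict path, designate one midpoint as a *consumer*. ◇

Let $z$ be the number of edges of $Z$, and let $q\le z$ be the number of consumers. We have $z=O(M)$ in the compact version and $z=O(M^2)$ in the grid version. We identify paths of $\Gamma$ with their subdivisions.

**Lemma 3.** *Let $P$ be a route.*

1. *If $P$ is conflict-free, then every consumer is connected to $o$ in $Z-V(P)$.*
2. *Otherwise, some consumer is an inner vertex of a path that has both ends on $P$ and whose inner vertices have no other edges in $Z$.*

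*Proof.* For the second statement, take a conflict path with both ends on $P$.

For the first, note that $P$ and the conflict paths together form a forest in $\Gamma$. Removing the duals of the edges of a forest leaves the dual graph connected. Hence all hubs are connected to $o$ through midpoints of edges outside this forest, and none of these midpoints lies on $P$.

From a consumer, follow its conflict path to an end that is not on $P$. This end is incident to an edge of $H$ that is not on $P$. The midpoint of that edge is adjacent to a hub. ∎

### 3.2 Hardness of Single-Source Reconfiguration

We now amplify the difference between the two cases of Lemma 3.

**Construction 3 (Chain).** A *chain of $N$ cells* is a connected graph made of the following parts:

- disjoint copies $Z_1,\dots,Z_N$ of $Z-o$, with terminals $x_i,y_i$;
- for each $i<N$, a new path from $y_i$ to $x_{i+1}$, called a *connector*, whose edges count as trunk edges;
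- a *bus*, which is a connected graph that contains $s$ and is disjoint from the copies and connectors;
- for every edge $\{v,o\}$ of $Z$ and every $i$, a thin edge from the copy of $v$ in $Z_i$ to the bus, which counts as an edge of cell $i$;
- the *feeder*, which is an edge from $y_N$ to the bus;
- possibly further vertices and edges, where these edges are called *blocked*. ◇

**Lemma 4.** *Each of the following can be built in time polynomial in $N$ and $M$:*

1. *a chain with $O(NM^2)$ vertices that is a square grid with $s$ in a corner;*
2. *a planar chain with $O(NM)$ vertices and treewidth $O(\sqrt M)$.*

*Proof.* (1) Use the grid version and double all coordinates. Then $Z-o$ is a subgraph of a square grid, with the inner hubs at the centers of the former unit squares. The neighbors of $o$ lie on the boundary and differ from $x$ and $y$.

Arrange such squares in a $\lceil\sqrt N\rceil\times\lceil\sqrt N\rceil$ array. Leave one free grid line between neighboring squares and a margin of three grid lines around the array. Visit the rows alternately from left to right and from right to left, mirroring the cells in the latter rows. Within a row, each connector is a horizontal path with two edges. At the end of a row, the connector goes two steps into the margin, runs vertically to the next row, and returns two steps.

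Let the bus be induced by all vertices outside the squares and connectors. We check that it is connected.

- The outer boundary of the grid is untouched.
- A free row between two rows of squares is crossed by just one connector, at one end. It reaches the boundary at its other end.
- Every piece of a free column, and every remaining piece of the margin, is attached to such a row or to the boundary.

Only the first $N$ squares are needed, so we add the surplus squares and connectors to the bus. This keeps it connected.

Now every copy of a neighbor of $o$ is adjacent to a bus vertex, and so is $y_N$. These edges provide the required thin edges and the feeder. All unused grid edges are blocked.

(2) Use the compact version, with single edges as connectors and $\{s\}$ as the bus. When the copies are placed side by side, all neighbors of $s$ lie on the outer face, so the chain is planar. The planar graph $Z$ has $O(M)$ vertices and hence treewidth $O(\sqrt M)$ [16]. Take a decomposition of each $Z_i$ and add $s,x_i,y_i$ to all its bags. Link consecutive decompositions by a bag $\{s,y_i,x_{i+1}\}$. ∎

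**Construction 4 (Demands).** Fix positive integers $K$ and $k$. Also fix $\delta_0,\dots,\delta_{k-1}$, where $\delta_j$ is a positive divisor of $2^j$.

The chain begins with $K$ *starter cells*. In each of them, $x_i$ has demand $1$, and all thin edges are reclassified as blocked.

The starter cells are followed by *phases* $0,\dots,k-1$. Phase $j$ consists of $K2^j/\delta_j$ cells, in which every consumer has demand $\delta_j$. All other demands are zero. ◇

**Lemma 5.**

1. *If $\varphi$ is satisfiable, there is a spanning tree in which blocked edges have load $0$, the feeder has load $K$, and each thin edge of phase $j$ has load at most $q\delta_j$.*
2. *If $\varphi$ is unsatisfiable, then in every spanning tree some blocked edge has load at least $1$, or some thin edge of some phase $j$ has load at least $K2^j$, or the feeder has load at least $K2^k$.*

*Proof.* (1) Let $P$ be a conflict-free route. The copies of $P$, the connectors and the feeder form a path from $x_1$ to the bus. By Lemma 3, there is a tree in $Z-V(P)$ that contains $o$ and all consumers. Add a copy of it in every cell of every phase, and add a spanning tree of the bus.

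The result is a tree containing all demand, and we extend it to a spanning tree. The feeder carries exactly the demand of the starter cells. A thin edge carries only consumers of its own cell.

(2) Let $T$ be a spanning tree in which no blocked edge has positive load. Since loads are integers, it suffices to consider such trees. Let $\Pi$ be the $(x_1,s)$-path in $T$, and let $e$ be its first edge that is not a trunk edge. As $x_1$ has positive demand, $e$ is not blocked. So $e$ is a thin edge of a cell $i$ in some phase $j$, or it is the feeder. In the latter case, set $i=N+1$ and $j=k$.

The connectors are bridges in the graph of trunk edges. Hence the part of $\Pi$ before $e$ contains a route of every cell before cell $i$. In particular, $e$ carries the $K$ units of the starter cells.

Now take a cell in a phase $j'<j$. By Lemma 2, its route is not conflict-free. Consider the consumer given by Lemma 3(2). Its path to $s$ in $T$ uses no blocked edge, so it reaches the route. From there it follows $\Pi$ through $e$. Each such cell thus adds at least $\delta_{j'}$ to the load of $e$, and
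$$f_T(e)\ \ge\ K+\sum_{j'<j}\frac{K2^{j'}}{\delta_{j'}}\,\delta_{j'}\ =\ K2^j. \qquad\blacksquare$$

**Lemma 6.** *Let $K=4^k$. Give resistance $0$ to trunk and bus edges, $4^{k-j}$ to thin edges of phase $j$, $1$ to the feeder, and $K^3$ to blocked edges. If $\varphi$ is satisfiable, then $\mathrm{OPT}\le 2kz^3K^2$. Otherwise, $\mathrm{OPT}\ge K^3$.*

*Proof.* In the tree of Lemma 5(1), the feeder has loss $K^2$. Phase $j$ has loss at most
$$\frac{K2^j}{\delta_j}\cdot z\cdot 4^{k-j}(q\delta_j)^2=zq^2K^2\,\frac{\delta_j}{2^j}\le z^3K^2.$$
In the three cases of Lemma 5(2), a single edge has loss at least $K^3$, $4^{k-j}(K2^j)^2=K^3$, or $(K2^k)^2=K^3$, respectively. ∎

*Proof of Theorem 1.* Use the grid chain with $K=4^k$ and $\delta_j=2^j$. Then $N=(k+1)K$ and $K\le n=O(M^2kK)$, and all numbers are at most $n^3$. The gap in Lemma 6 is
$$\frac{K}{2kz^3}=\Omega\!\left(\frac{n}{k^2M^8}\right).\tag{1}$$

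Take $k=\lceil(5/\varepsilon)\log_2M\rceil$. The reduction runs in polynomial time, $k\le\log_2 n$, and $M^8\le n^{4\varepsilon/5}$. So the gap exceeds $n^{1-\varepsilon}$ for large $M$.

For the last statement, start from a 3-CNF formula with $m$ clauses and take $k=\lceil\sqrt m\rceil$. Then $n=2^{O(\sqrt m)}$ and $M=O(\log^4n)$, so the gap exceeds $n/\log^cn$ for a constant $c$. A polynomial-time algorithm with this ratio would decide the formula in time $2^{O(\sqrt m)}$. ∎

Polynomial hardness survives when all weights are removed.

**Corollary 7.** *There is a constant $c>0$ such that approximating 1-DNR within $n^c$ is NP-hard on planar graphs in which all resistances and all demands equal $1$.*

*Proof.* Take an instance from the proof of Theorem 1 with $n_0$ vertices. Its optimum is at most $\alpha$ or at least $\sqrt{n_0}\,\alpha$, for a known $\alpha\ge1$.

Let $R=|E|D^2$, and replace every edge $e$ by a path of $1+R\,r(e)$ edges of resistance $1$. The new graph has $n_1$ vertices, say. Its optimum is at most $R\alpha+|E|D^2\le 2R\alpha$, or at least $R\sqrt{n_0}\,\alpha$.

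Attach $n_1^2d(v)$ leaves to each vertex $v$ by unit edges, and reset every demand to $1$. A load $f$ becomes a load between $n_1^2f$ and $n_1^2f+n_1$. Hence a loss $L$ becomes a loss between $n_1^4L$ and $n_1^4(2L+2+D)$. The gap is now at least $\sqrt{n_0}/7$, and the graph has $n_0^{O(1)}$ vertices. ∎

### 3.3 Line Limits and Voltage Drops

Given line ratings $u(e)>0$, the *congestion* of $T$ is $\max_e f_T(e)/u(e)$. The *voltage drop* at a vertex is the sum of $r(e)f_T(e)$ over its path to $s$.

**Theorem 8.** *Minimizing the congestion and minimizing the maximum voltage drop both admit $n$-approximations. For every $\varepsilon>0$, both are NP-hard to approximate within $n^{1-\varepsilon}$ on square grids.*

*Proof.* For congestion, take a maximum spanning tree with respect to $u$. Let $S$ be the vertex set below one of its edges $e$. No edge leaving $S$ has a larger rating than $e$. In an optimal tree, the demand of each $v\in S$ crosses such an edge, so $d(v)\le \mathrm{OPT}\cdot u(e)$. Summing over $S$ gives the bound.

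For voltage, take a shortest-path tree. Every drop in it is at most $\sum_v d(v)\operatorname{dist}(v)$. Each summand is a lower bound on the optimum.

For hardness, use the grid chain with $K=2^k$ and $\delta_j=2^j$. Give rating $2^j$ to thin edges of phase $j$, $K$ to the feeder, $1/K$ to blocked edges, and $D$ to trunk and bus edges. By Lemma 5, the optimal congestion is at most $q$ or at least $K$.

Next, set $r(e)=0$ on trunk and bus edges and $r(e)=K/u(e)$ elsewhere. In the tree of Lemma 5(1), each edge contributes a drop of at most $qK$. At most $z$ edges on any path to $s$ contribute. In the unsatisfiable case, a single edge contributes at least $K^2$.

Both gaps are at least $K/z^2$. Taking $k$ to be a sufficiently large multiple of $\log M$ finishes the proof as before. ∎

## 4 Networks with Comparable Demands

### 4.1 An Approximation Algorithm

Throughout this subsection, we scale the demands so that the smallest positive demand is $1$.

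**Theorem 9.** *1-DNR admits a deterministic polynomial-time $O(D^{2/3}\log n)$-approximation. In particular, the ratio is $O(n^{2/3}\log n)$ if all positive demands are within a constant factor of each other.*

We first choose a backbone whose resistance is so small that it can carry all the demand. We then attach the consumers to it by trees of small load. The second step uses the following result.

**Theorem 10 (Chen et al. [4]).** *Consider a directed graph with nonnegative demands and $t$ sinks. Suppose a flow routes the demands to the sinks, and at every vertex the demand plus the inflow is at most $\kappa$. Then a confluent flow in the same graph, for which this quantity is at most $(1+\ln t)\kappa$, can be computed in polynomial time.*

We also need to control the cost $\sum_a r(a)g(a)$ of a flow $g$. We do this by linear programming duality.

**Lemma 11.** *Let $B\subseteq V$. Suppose the demands outside $B$ can be routed to $B$ by a flow of cost at most $C$ in which every vertex has outflow at most $\kappa$. Then we can compute a forest that routes these demands to $B$, has one vertex of $B$ in each component, and has loads $f$ satisfying*
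$$\max_e f(e)\le2\kappa(1+\ln n)\qquad\text{and}\qquad \sum_e r(e)f(e)\le2C.$$

*Proof.* Compute a minimum-cost flow $g$ to $B$ under the relaxed outflow bound $2\kappa$, using only arcs with tails outside $B$. The dual program maximizes $\sum_v d(v)\phi(v)-2\kappa\sum_vp(v)$ subject to $p\ge0$, $\phi=0$ on $B$, and
$$\phi(v)-\phi(w)\le r(v,w)+p(v)\quad\text{for all arcs }(v,w)\text{ with }v\notin B.$$

Let $(\phi,p)$ be optimal. Strong duality gives $\sum d\phi-2\kappa\sum p\ge0$. The same pair is feasible for the dual with bound $\kappa$, so weak duality gives $\sum d\phi-\kappa\sum p\le C$. Subtracting the first inequality from twice the second yields $\sum d\phi\le2C$.

By complementary slackness, every arc $(v,w)$ with $g(v,w)>0$ satisfies $r(v,w)\le\phi(v)-\phi(w)$. So *every* path from $v$ to $B$ in the support of $g$ has resistance at most $\phi(v)$.

In this support, redirect the arcs from each vertex $v$ into $B$ to a private sink of $v$. There are at most $n$ sinks, and Theorem 10 applies with bound $2\kappa$. Discard any circulation, and restore one original arc for each used arc into a sink. The resulting forest satisfies the load bound. Its cost is the demand-weighted sum of its path resistances, which is at most $\sum d\phi\le2C$. ∎

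> **Algorithm 1.** Let $\tau=\lceil D^{2/3}\rceil$.
>
> 1. Solve the following linear program, with $g\ge0$ on arcs not leaving $s$ and $h\ge0$ on vertices other than $s$:
> $$\min\ \sum_a r(a)g(a)+\tau\sum_v\operatorname{dist}(v)h(v)$$
> subject to $g^{\rm out}(v)+h(v)=d(v)+g^{\rm in}(v)$ and $g^{\rm out}(v)\le\tau$ for all $v\ne s$.
> 2. Fix a shortest-path tree $S$. Let $\hat h(v)$ be the sum of $h$ over the subtree of $S$ rooted at $v$. Let $B=\{s\}\cup\{v:\hat h(v)\ge\tau\}$.
> 3. Apply Lemma 11 to $B$ with $\kappa=2\tau$. Return the forest together with $S[B]$, extended to a spanning tree.

*Proof of Theorem 9.* We first show that the linear program has value at most $\mathrm{OPT}$. In an optimal tree, call an edge *light* if its load is at most $\tau$, and *heavy* otherwise. On every path to $s$, the light edges precede the heavy ones.

Let $g$ be the load on the light edges. Set $h(v)=d(v)+g^{\rm in}(v)$ if the edge leaving $v$ is heavy, and $h(v)=0$ otherwise. This solution is feasible. Its value is at most
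$$\sum_{e\text{ light}}r(e)f(e)+\tau\sum_{e\text{ heavy}}r(e)f(e)\le\sum_er(e)f(e)^2,$$
because every positive load is at least $1$.

Now let $(g,h)$ be the computed optimum. The graph $S[B]$ is a tree containing $s$. Writing $e_v$ for the edge leaving $v$ in $S$, its total resistance satisfies
$$\tau^2\,r(S[B])\le\tau\sum_{v\neq s} r(e_v)\hat h(v)=\tau\sum_v\operatorname{dist}(v)h(v)\le\mathrm{OPT}.$$

Add to $g$ a flow of $\hat h(v)$ on each $e_v$. The sum routes all demand to $s$ at cost at most $\mathrm{OPT}$, and its outflow outside $B$ is at most $2\tau$. Decompose it into paths and cycles, drop the cycles, and stop each path at its first vertex in $B$. This shows that Lemma 11 applies with $C=\mathrm{OPT}$.

Edges of $S[B]$ have load at most $D$, and the forest has loads at most $4\tau(1+\ln n)$. The returned tree therefore has loss at most
$$\frac{D^2}{\tau^2}\,\mathrm{OPT}+4\tau(1+\ln n)\cdot2\,\mathrm{OPT}=O(D^{2/3}\log n)\cdot\mathrm{OPT}.\qquad\blacksquare$$

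### 4.2 Hardness for Equal Demands

**Theorem 12.** *For every $\varepsilon>0$, approximating 1-DNR within $n^{2/3-\varepsilon}$ is NP-hard, even on square grids with demands in $\{0,1\}$ and polynomially bounded integer resistances.*

*Proof.* Use the grid chain with $K=4^k$ and $\delta_j=1$ for all $j$. Then $N=K2^k=K^{3/2}$ and $K\le n=O(M^2K^{3/2})$. The gap in Lemma 6 is $K/(2kz^3)=\Omega(n^{2/3}/(kM^8))$. Choose $k$ as in the NP-hardness proof of Theorem 1. ∎

## 5 Networks of Bounded Treewidth

### 5.1 An Approximation Scheme

**Theorem 13.** *Let $G$ have treewidth $w$, and let all demands and resistances be integers at most $U$. For $0<\varepsilon\le1$, a $(1+\varepsilon)$-approximation for 1-DNR can be computed in time $(w\log(nU)/\varepsilon)^{O(w)}n^{O(1)}$.*

For fixed $w$, this is an FPTAS, and the problem is NP-hard already for constant $w$ [10]. For $U\le n^{O(1)}$, the running time is $(w/\varepsilon)^{O(w)}n^{O(1)}$, because $(\log n)^{O(w)}\le w^{O(w)}n^{O(1)}$.

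In time $2^{O(w)}n^{O(1)}$, compute a rooted binary tree decomposition of width $O(w)$ and depth $O(\log n)$ [2, 3]. Add $s$ to all bags, and add a new root with bag $\{s\}$. Let $\Lambda$ be the number of levels, and set $\lambda=1+\varepsilon/(6\Lambda)$.

Assign every edge to one node whose bag contains both its ends. For a node $b$, we use the following notation:

- $X_b$ is its bag;
- $E_b$ is the set of edges assigned to $b$ or its descendants;
- $I_b$ is the set of vertices that occur in a bag below $b$ but not in $X_b$.

All edges incident to $I_b$ belong to $E_b$.

A *partial solution* at $b$ is an acyclic set $F$ of oriented edges of $E_b$. Exactly one of its arcs leaves each vertex of $I_b$, at most one leaves each vertex of $X_b$, and none leaves $s$. Following the arcs from a vertex $v\in I_b\cup X_b$ leads to a *root* $\rho_F(v)\in X_b$. For $x\in X_b$, let $a_F(x)$ be the total demand of the vertices of $I_b$ with root $x$.

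For an arc $e\in F$, let $S_e$ be the set of vertices of $X_b$ whose path in $F$ uses $e$. Let $\sigma_e$ be the total demand of the vertices of $I_b$ whose path uses $e$. The sets $S_e$ form a laminar family $\mathcal L_F$, which has $O(w)$ distinct members. For $S\in\mathcal L_F$ and $i\in\{0,1,2\}$, define
$$c_F(S,i)=\sum_{e:\,S_e=S}r(e)\sigma_e^{\,i}.$$
If an amount $\gamma(x)$ is fed into $F$ at each $x\in X_b$, the loss on $F$ is
$$\Phi_F(\gamma)=\sum_{S\in\mathcal L_F}\Big(c_F(S,2)+2c_F(S,1)\gamma(S)+c_F(S,0)\gamma(S)^2\Big),\tag{2}$$
where $\gamma(S)=\sum_{x\in S}\gamma(x)$.

Two partial solutions at $b$ are *similar* if the following conditions hold:

- they have the same map $\rho_F$ on $X_b$ and the same family $\mathcal L_F$;
- each pair of corresponding numbers $a_F(x)$ or $c_F(S,i)$ is zero in both, or lies in a common interval $[\lambda^t,\lambda^{t+1})$ with $t$ an integer.

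There are $w^{O(w)}$ maps and laminar families. The $O(w)$ numbers are integers at most $(nU)^3$. Hence there are $(w\log(nU)/\varepsilon)^{O(w)}$ similarity classes.

> **Algorithm 2.** Process the nodes bottom-up. At node $b$, form all unions of one stored solution from each child with a set of oriented edges assigned to $b$, at most one leaving each vertex. Among the unions that are partial solutions, store one from each similarity class. Return the best solution stored at the root.

The partial solutions at the root are exactly the spanning trees, and the running time is as claimed. The next lemma shows that a whole level of the decomposition costs only one rounding error.

**Lemma 14.** *Let $T$ be a spanning tree. For every node $b$ on one fixed level, replace $F_b=T\cap E_b$ by a similar partial solution $F_b'$. The result $T'$ is a spanning tree with $L(T')\le\lambda^3L(T)$.*

*Proof.* Below, $b$ ranges over the fixed level. The sets $E_b$ are pairwise disjoint, and each $I_b$ is disjoint from $I_{b'}\cup X_{b'}$ for $b'\neq b$. Let $Y=V\setminus\bigcup_bI_b$.

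For $x\in Y\setminus\{s\}$, define $\pi(x)=\rho_{F_b}(x)$ if the arc leaving $x$ lies in some $F_b$. Otherwise, let $\pi(x)$ be the parent of $x$ in $T$. Since $\pi(x)$ is a proper ancestor of $x$ in $T$, the map $\pi$ defines a tree on $Y$ rooted at $s$.

The replacements preserve the root maps. So in $T'$ every vertex other than $s$ still has one outgoing arc, and the arcs still lead from $x$ to $\pi(x)$. Vertices of $I_b$ still reach $X_b$. Hence $T'$ is a spanning tree.

For $x\in Y\setminus\{s\}$, let $\gamma(x)$ be $d(x)$ plus the loads of the arcs of $T$ entering $x$. If the arc leaving $x$ lies in some $F_b$, we omit the entering arcs of that $F_b$. An arc $e\in F_b$ then has load $\sigma_e+\gamma(S_e)$. An arc outside all $F_b$ with tail $x$ has load $\gamma(x)$.

A vertex $x$ is a root in every $F_b$ that has $x$ in its bag and does not contain the arc leaving $x$. Also, $a_{F_b}$ vanishes at non-roots. Therefore
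$$\gamma(x)=d(x)+\sum_{b:\,x\in X_b}a_{F_b}(x)+\sum_{y:\,\pi(y)=x}\gamma(y).$$

The corresponding function $\gamma'$ for $T'$ satisfies the same recurrence, with the same $\pi$ and with $a_{F_b'}\le\lambda a_{F_b}$. Induction gives $\gamma'\le\lambda\gamma$. By (2), we get $\Phi_{F_b'}(\gamma')\le\lambda^3\Phi_{F_b}(\gamma)$. The loss on every other arc grows by a factor of at most $\lambda^2$. ∎

*Proof of Theorem 13.* Start with an optimal tree $T$, and go through the levels from the deepest to the root. Suppose the restrictions of $T$ to the nodes of the previous level are stored. Then, for each node $b$ on the current level, $T\cap E_b$ is among the unions formed at $b$. So a similar solution is stored at $b$, and Lemma 14 lets us substitute all these solutions at once.

At the end, $T$ is stored at the root. Its loss is at most $\lambda^{3\Lambda}\,\mathrm{OPT}\le e^{\varepsilon/2}\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}$. ∎

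### 5.2 Hardness in Terms of Treewidth

**Theorem 15.** *Assume ETH, and let $\varepsilon>0$. No algorithm with running time $2^{o(w)}n^{O(1)}$ approximates 1-DNR within $n^{1-\varepsilon}$, even on planar graphs with polynomially bounded integer data.*

*Proof.* Start from a 3-CNF formula with $m$ clauses. Repeat the NP-hardness proof of Theorem 1 with the chain of Lemma 4(2). The bound (1) still holds. The instance has $n=m^{O(1)}$ vertices and treewidth $O(\sqrt M)=O(m)$. The assumed algorithm would thus decide the formula in time $2^{o(m)}$. ∎

## 6 Outlook

We determined the optimal approximation exponent of 1-DNR. It is $1$ in general and $2/3$ for equal consumers, and both values are attained on grids.

Two smaller questions remain. First, Theorem 12 uses junction vertices without demand. If every vertex has demand exactly $1$, we only know that the exponent is positive and at most $2/3$. Second, the exponents of the running times in Theorems 13 and 15 differ by a factor of $\log w$. It would also be useful to extend the approximation scheme to several sources, where flows can cancel and rounding each quantity multiplicatively no longer controls the loss.
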